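\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newenvironment{pf}{\par\medskip\noindent{\sc Proof.}\ }{\hfill$\square$\par\medskip}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.}\ }{\hfill$\triangle$\par\medskip}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bfI}{\mathbf I}
\newcommand{\bfU}{\mathbf U}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfd}{\mathbf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\sD}{\mathscr D}
\newcommand{\sO}{\mathscr O}
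\newcommand{\sW}{\mathscr W}
\newcommand{\RR}{\mathscr R}
\newcommand{\KK}{\mathfrak K}
\newcommand{\qB}{\dot{\mathsf B}}
\newcommand{\qC}{\dot{\mathsf C}}
\newcommand{\sfp}{\mathsf p}
\newcommand{\hc}{h_{\mathbf c}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\nrm}{\operatorname{norm}}

\title[Abelian K-matrices and $\ell$-weights]{Abelian K-matrices as quadratic functions\\ of $\ell$-weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 81R50. Secondary: 16T25, 17B37.}

\begin{document}

\begin{abstract}
Let $\bfU$ be the quantum loop algebra of a symmetrizable Kac--Moody algebra, with
$|q|\neq1$. Appel, Li, Prze\'zdziecki and Vlaar attached to a diagram involution a
coideal subalgebra for the Drinfeld coproduct, and proved that it has meromorphic
abelian K-matrices. We give a short proof of their theorem, under the same assumptions
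on the quantum Cartan matrix.

We regard the K-matrix as a quadratic function of an $\ell$-weight with coefficients in
a commutative algebra. Its polarization is the abelian R-matrix, and its values on the
negative simple $\ell$-roots are the parameters of the coideal subalgebra.
Meromorphicity, the intertwining property and rationality all follow from these values.
The proof applies to every module with finite-dimensional weight spaces, and gives a
rational normalized K-matrix without assuming that the highest weight is rational.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\g$ be a symmetrizable Kac--Moody algebra and $\bfU=U_q(L\g)$ its quantum loop
algebra. K-matrices are solutions of the reflection equation \cite{Ch84,Sk88}, the
boundary analogue of the Yang--Baxter equation. For quantum groups in the
Drinfeld--Jimbo presentation, they arise as intertwiners for the coideal subalgebras of
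Letzter and Kolb \cite{Le02,Ko14}, see \cite{BW18,BK19,AV22}.

A counterpart in the Drinfeld presentation was found by Appel, Li, Prze\'zdziecki and
Vlaar \cite{ALPV}. Given a diagram involution $\tau$, a scalar $\zeta\in\bbC^\times$
and suitable rational functions $\Gamma_i(z),\Sigma_i(z)$, they define the action of a
coideal subalgebra $\bfB$ on generic modules in category $\sO$, and two explicit series
$\KK^{0,\pm}(s)$ in the commuting generators of $\bfU$. Their main theorem
\cite[Thm.~7.4]{ALPV} holds for $|q|\neq1$, under two conditions on the determinant
$\sD$ of the quantum Cartan matrix. It asserts that these series define meromorphic
$\bfB$-intertwiners
\[
\KK^{0,\pm}_V(s)\colon V(s)\longrightarrow V^\psi(s^{-1}),
\]
where $\psi$ is a twisted Chevalley involution. The intertwiners satisfy coproduct and
unitarity identities, and are rational up to a scalar on highest weight modules with
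rational weights.

\subsection{}
The main difficulty is meromorphicity. The logarithm of $\KK^{0,\pm}(s)$ contains one
half of the logarithm of an abelian R-matrix, so one has to rule out branch points.
In \cite[Sec.~7.5]{ALPV}, the logarithm is cut into three series, each solving a
difference equation whose right-hand side is expressed by contour integrals of
logarithms. This leaves the square root of a rational operator. Its zeros and poles are
then shown to have even order, by means of an identity for symmetric matrices in
characteristic two.

The other properties are proved there by separate arguments. The intertwining equation
comes from a computation of principal parts. Rationality is deduced from a generic
cyclicity theorem for restricted modules \cite[Thm.~5.6]{ALPV}, which is the origin of
the assumption on the weights.

\subsection{}
In this paper we derive the theorem from three elementary identities. Take the sign
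$+$, drop the constant term of the K-matrix, and write $K(u;s)$ for its value on an
$\ell$-weight $u$. We write $\ell$-weights additively, denote by $F_i(u;z)$ the
normalized eigenvalue of the $i$th Cartan current, and by $\beta_i(a)$ the simple
$\ell$-roots. Then
\begin{equation}\label{eq:intro}
\begin{gathered}
K(u+v;s)=K(u;s)\,K(v;s)\,R(u,v;s^2),\\
R(u,-\beta_i(a);s)=F_{\tau i}(u;\zeta^{-1}as),
\qquad
K(-\beta_i(a);s)=\frac{\Gamma_i(\zeta^{-1}as)}{\Gamma_i(0)},
\end{gathered}
\end{equation}
where $R$ is the twisted abelian R-matrix, which is multiplicative in each argument.

Let $\sD$ act through $q$-shifts. It sends every $\ell$-weight into the $\ell$-root
lattice, and it is injective on the group of formal series modulo meromorphic ones.
Hence a shift-equivariant homomorphism from $\ell$-weights to this group is trivial as
soon as it is trivial on the simple $\ell$-roots. This applies first to $R$. It then
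applies to $K$, which has become a homomorphism by the first identity. No square root
is taken at any point.

\subsection{}
We allow $\ell$-weights to have coefficients in any finite-dimensional commutative
algebra. This takes care of Jordan blocks. It also allows us to take for $a$ the
operator $T$ which shifts the modes of a lowering current, and \eqref{eq:intro} then
becomes
\[
\KK^{0,\pm}(s)\,x^-_{i,r}\,\KK^{0,\pm}(s)^{-1}
=-\Gamma_i(\zeta^{-1}sT)\,\Phi_{\tau i}(\zeta^{-1}s^2T)\ast x^-_{i,r},
\]
in the notation of \ref{ss:shift}. This is the main component of the intertwining
equation. Since the right-hand side is rational and independent of the sign, it also
gives the rationality statement, for an arbitrary highest weight.

The only external result that we use is the rationality of the Drinfeld currents,
recalled in \ref{ss:rep}. From \cite{ALPV} we need definitions alone, and the
meromorphicity of the abelian R-matrix is proved along the way. The results of
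\cite{ALPV} on coactions, generic irreducibility, tensor K-matrices and shifted
algebras are neither used nor reproved.

\subsection{}
Several ingredients are taken from earlier work. The formula for $\KK^{0,\pm}(s)$ is
that of \cite{ALPV}. So are the verification of unitarity and the reduction of the
intertwining equation to its lowering component, and the cancellation behind the last
two identities in \eqref{eq:intro} occurs, as a commutator computation, in
\cite[Sec.~7.8]{ALPV}. The continuation of abelian R-matrices by difference equations
is the method of Gautam and Toledano Laredo \cite{GTL17}. Lemma~\ref{ss:difference} is
a form of \cite[Lem.~7.5.1]{ALPV}, where it is attributed to Appel and Gautam; we
include its short proof. Moving Cartan elements past a current by means of a shift
operator is a device from \cite[Sec.~2]{GTL13}.

Simple $\ell$-roots were introduced by Frenkel and Reshetikhin \cite{FR99}. The
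quotient of the $\ell$-weight lattice by the $\ell$-root lattice appears in the
description of blocks by Chari and Moura \cite{CM05}, which follows the R-matrix
approach of Etingof and Moura \cite{EM03}. For other Cartan series, polynomiality and
rationality after normalization on a highest weight vector are due to Frenkel and
Hernandez \cite{FH15} and Hernandez \cite[Sec.~9]{He23}.

\subsection{Outline of the paper}
Sections~\ref{s:QL} and~\ref{s:QSP} fix the notation for $\bfU$ and $\bfB$.
The theorem is stated in Section~\ref{s:K}. Its analytic part is proved in
Section~\ref{s:mero}, and its algebraic part in Section~\ref{s:alg}.

\section{Quantum loop algebras}\label{s:QL}

Our conventions agree with those of \cite{ALPV}, up to a rescaling of the Cartan
generators.

\subsection{Cartan data}\label{ss:cartan}
Let $(a_{ij})_{i,j\in\bfI}$ be a generalized Cartan matrix, and $d_i$ positive integers
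such that $b_{ij}=d_ia_{ij}$ is symmetric. Fix a realization $\h$ with simple roots
$\alpha_i$ and coroots $h_i$, and a non-degenerate symmetric form on $\h^*$ such that
$(\lambda,\alpha_i)=d_i\lambda(h_i)$. Let $\tau$ be an involution of $\bfI$ with
$b_{\tau i,\tau j}=b_{ij}$, lifted to an isometric involution of $\h$ and $\h^*$ which
permutes the $h_i$ and the $\alpha_i$ accordingly. We abbreviate $b_i=b_{i,\tau i}$.

Fix $\hbar\in\bbC\setminus\mathbb R$, and set $q^x=e^{\pi\sqrt{-1}\hbar x}$ and
$q_i=q^{d_i}$. Thus $|q|\neq1$. Put
\[
\qB_{ij}(\sfp)=\sfp^{b_{ij}}-\sfp^{-b_{ij}},
\qquad
\sD(\sfp)=\det\qB(\sfp)=\sum_{r=m}^Mc_r\sfp^r\in\bbZ[\sfp^{\pm1}].
\]
We make the two assumptions of \cite[Sec.~6.1]{ALPV}:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\sD(q^k)\neq0$ for all integers $k\neq0$;
\item\label{C2} the extreme coefficients $c_m$ and $c_M$ belong to $\{\pm1\}$.
\end{enumerate}
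By \ref{C1}, the matrix $\qC(q^k)=\qB(q^k)^{-1}$ exists for $k\neq0$. It satisfies
\begin{equation}\label{eq:C-sym}
\qC_{ij}(q^k)=\qC_{ji}(q^k)=\qC_{\tau i,\tau j}(q^k)=-\qC_{ij}(q^{-k}).
\end{equation}

\subsection{The algebra $\bfU$ \cite{He05,He07}}\label{ss:U}
The quantum loop algebra has generators $q^h$, $x^\pm_{i,r}$ and $h_{i,k}$, where
$h\in\h$, $i\in\bfI$, $r\in\bbZ$ and $k\in\bbZ\setminus\{0\}$. We work with
$H_{i,k}=k(q_i-q_i^{-1})h_{i,k}$, so that the Cartan currents are
\[
\phi_i^\pm(z)=q_i^{\pm h_i}\exp\Big(\sum_{\pm k>0}\frac{z^k}{|k|}H_{i,k}\Big).
\]
The $q^h$ and the $H_{i,k}$ generate a commutative subalgebra $\bfU^0$. Of the
remaining relations we only need that $[x^+_{i,r},x^-_{j,l}]\in\bfU^0$ and
\begin{equation}\label{eq:rel}
q^hx^\pm_{j,r}q^{-h}=q^{\pm\alpha_j(h)}x^\pm_{j,r},
\qquad
[H_{i,k},x^\pm_{j,r}]=\pm\qB_{ij}(q^k)\,x^\pm_{j,r+k}.
\end{equation}

For a module $V$ and $a\in\bbC^\times$, the shifted module $V(a)$ is obtained by
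rescaling $x^\pm_{i,r}$ by $a^r$ and $H_{i,k}$ by $a^k$. On the Drinfeld tensor product
$V_1\otimes_aV_2$, the subalgebra $\bfU^0$ acts by
\begin{equation}\label{eq:Delta}
q^h\mapsto q^h\otimes q^h,\qquad H_{i,k}\mapsto H_{i,k}\otimes1+a^k\,1\otimes H_{i,k}.
\end{equation}
This makes sense for all $a\in\bbC^\times$, and is all we need to know about
$V_1\otimes_aV_2$.

\subsection{Weight modules \cite{BK96,He07,GTL16}}\label{ss:rep}
Let $\sW$ be the category of $\bfU$-modules $V=\bigoplus_{\lambda\in\h^*}V_\lambda$
such that $q^h$ acts on $V_\lambda$ by $q^{\lambda(h)}$ and $\dim V_\lambda<\infty$.
Category $\sO$ consists of those $V\in\sW$ whose weights lie in finitely many cones
$\lambda-\sum_i\bbZ_{\geqslant0}\alpha_i$.

The following is \cite[Prop.~3.6]{GTL16}, with $z$ inverted. On each weight space of a
module $V\in\sW$, the series $\phi_i^+(z)$ and $\phi_i^-(z)$ are the expansions at $0$
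and $\infty$ of a single rational function $\Phi_i(z)$. Likewise,
$\sum_{r\geqslant0}x^\pm_{i,r}z^r$ and $-\sum_{r<0}x^\pm_{i,r}z^r$ are the expansions
at $0$ and $\infty$ of a rational function $X_i^\pm(z)$.

We denote by $\cA_\lambda$ the image of $\bfU^0$ in $\End(V_\lambda)$. It is a
finite-dimensional commutative algebra. It contains the Taylor coefficients of
$\Phi_i(z)$, and hence its values.

\subsection{The shift operator}\label{ss:shift}
Fix $V\in\sW$, a weight $\lambda$, a node $i$ and a sign $\epsilon$, and write
$x_r=x^\epsilon_{i,r}|_{V_\lambda}$ and $X(w)=X_i^\epsilon(w)|_{V_\lambda}$. Consider
the finite-dimensional space
\[
E=\sum_{r\in\bbZ}x_r\,\cA_\lambda\subseteq\Hom(V_\lambda,V_{\lambda+\epsilon\alpha_i}).
\]
By \eqref{eq:rel}, the operator $T=\epsilon\,\qB_{ii}(q)^{-1}\ad(H_{i,1})$ satisfies
$T(x_ru)=x_{r+1}u$ for $u\in\cA_\lambda$. It is therefore an automorphism of $E$ which
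commutes with right multiplication by $\cA_\lambda$. Let $\cA_E\subseteq\End(E)$ be the
commutative algebra generated by $T^{\pm1}$ and these right multiplications. We denote
its action on $E$ by $\ast$, and use the same letter for $u\in\cA_\lambda$ and its
image in $\cA_E$. Thus
\[
T\ast x_r=x_{r+1},\qquad u\ast x_r=x_ru.
\]
If $F(w)=\sum_nf_n(w)u_n$, with $f_n$ rational and $\{u_n\}$ a basis of $\cA_\lambda$,
and $a\in\cA_E$ has no eigenvalue at a pole of $F$, we set
$F(a)=\sum_nf_n(a)u_n\in\cA_E$.

All contours are finite unions of small circles. They are oriented clockwise and do not
enclose $0$, and $\oint$ includes the factor $1/2\pi\sqrt{-1}$.

\begin{lemma}
Let $F(w)$ be an $\cA_\lambda$-valued rational function, and $\cC$ a contour enclosing
all poles of $X(w)$ and no pole of $F(w)$. Then
\[
\oint_\cC X(w)F(w)\frac{dw}{w^{r+1}}=F(T^{-1})\ast x_r .
\]
\end{lemma}

\begin{pf}
We have $X(w)=(1-wT)^{-1}\ast x_0$. Since $\cA_E$ is commutative and
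$E=\cA_E\ast x_0$, the operator $(1-wT)^{-1}=-T^{-1}(w-T^{-1})^{-1}$ has the same poles
as $X(w)$. So $\cC$ encloses the spectrum of $T^{-1}$, and by Cauchy's formula the
integral is $T^{-1}F(T^{-1})T^{r+1}\ast x_0$.
\end{pf}

\section{Quantum loop symmetric pairs}\label{s:QSP}

We recall the operators which the K-matrix has to intertwine. From now on,
$\zeta\in\bbC^\times$ is fixed.

\subsection{The involution $\psi$}\label{ss:psi}
Let $\psi$ be the involutive automorphism of $\bfU$ given by
\[
\psi(q^h)=q^{-\tau h},\qquad
\psi(x^\pm_{i,r})=-\zeta^rx^\mp_{\tau i,-r},\qquad
\psi(H_{i,k})=\zeta^kH_{\tau i,-k}.
\]
It sends $\phi_i^\pm(z)$ to $\phi^\mp_{\tau i}(\zeta^{-1}z^{-1})$. The pullback
$V\mapsto V^\psi$ preserves $\sW$, the subspace $V_\lambda$ has weight $-\tau\lambda$
in $V^\psi$, and $V^\psi(s^{-1})=V(s)^\psi$.

\subsection{Parameters \cite[Sec.~3.5]{ALPV}}\label{ss:param}
The parameters of $\bfB$ are rational functions of the form
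\[
\Sigma_i(z)=\delta_{i,\tau i}\frac{\mathbf s_i+\mathbf s_i'\zeta z}{1-\zeta z^2},
\qquad
\Gamma_i(z)=\frac{N_i(z)}{q^{b_i}-\zeta z^2},
\]
where
\[
N_i(z)=\mathbf c_{\tau i}-\mathbf c_i'\zeta z-\mathbf c_i\zeta z^2
+q_i(q_i-q_i^{-1})^2(1-\zeta z^2)\Sigma_i(z)\Sigma_i(\zeta^{-1}z^{-1}),
\]
and the complex constants satisfy $\mathbf c_i\neq0$ and
$\mathbf c'_{\tau i}=-\mathbf c'_i$. The further constraints imposed in \cite{ALPV}
will play no role. The values
\[
\Gamma_i^+=\Gamma_i(0)=q^{-b_i}\mathbf c_{\tau i},
\qquad
\Gamma_i^-=\Gamma_i(\infty)=\mathbf c_i
\]
are nonzero. Since $-\zeta z^2N_{\tau i}(\zeta^{-1}z^{-1})=N_i(z)$, we have
\begin{equation}\label{eq:Gamma-sym}
\Gamma_{\tau i}(\zeta^{-1}z^{-1})=\frac{q^{b_i}-\zeta z^2}{1-q^{b_i}\zeta z^2}\,\Gamma_i(z).
\end{equation}

\subsection{The action of $\bfB$ \cite[Sec.~3.1, 5.3]{ALPV}}\label{ss:B}
The algebra $\bfB$ is generated by the $q^h$ with $\tau h=-h$, the coefficients of
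$\eta_i(z)=\phi_i^+(z)\phi^-_{\tau i}(\zeta^{-1}z^{-1})$, and elements $y_{i,r}$
($i\in\bfI$, $r\in\bbZ$) of a completion of $\bfU$. The action of $y_{i,r}$ on a weight
space $V_\lambda$ is defined to be $y^-_{i,r}+y^0_{i,r}+y^+_{i,r}$, where
\begin{equation}\label{eq:y}
\begin{aligned}
y^-_{i,r}&=\zeta^rx^-_{i,-r},\\
y^0_{i,r}&=\oint\Sigma_i(w)\,\Phi_i(\zeta^{-1}w^{-1})\frac{dw}{w^{r+1}},\\
y^+_{i,r}&=\oint X^+_{\tau i}(w)\,\Gamma_i(w)\,\Phi_i(\zeta^{-1}w^{-1})\frac{dw}{w^{r+1}}.
\end{aligned}
\end{equation}
In each integral, the contour encloses the poles of the first factor and no pole of
the other factors.

The subcategory $\sO_\zeta\subset\sO$ of \cite[Sec.~5.2]{ALPV} is defined by a
condition on poles which ensures that these contours exist. For an arbitrary
$V\in\sW$, they exist on a given weight space of $V(s)$ for all but finitely many $s$.
Indeed, the poles of $X^+_{\tau i}(sw)$ are proportional to $s^{-1}$, those of
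$\Phi_i(s\zeta^{-1}w^{-1})$ are proportional to $s$, and the others do not move. By the
residue theorem, the resulting operators are rational in $s$.

\section{The abelian K-matrix}\label{s:K}

In this section, we write down the formal R- and K-matrices and state the theorem.

\subsection{The formal series \cite[Sec.~6.3, 7.1--7.4]{ALPV}}\label{ss:series}
Let $L_i^\pm(z)=\log(\Gamma_i(z)/\Gamma_i^\pm)$, expanded in powers of $z^{\pm1}$.
Define series $S_i^\pm(z)$ and scalars $\bfd_{i,k}$ ($k\neq0$) by
\begin{equation}\label{eq:d}
S_i^\pm(z)=\sum_{\pm k>0}\frac{\zeta^kz^{2k}}{|k|}\qB_{i,\tau i}(q^k),
\qquad
\sum_{\pm k>0}\frac{z^k}{|k|}\bfd_{i,k}=L_i^\pm(z)+\frac12S_i^\pm(z).
\end{equation}
Set
\begin{align}
\label{eq:Lambda}
\Lambda^\pm(s)&=-\sum_{\pm k>0}\frac{s^k}{|k|}\sum_{i,j\in\bfI}\qC_{ij}(q^k)\,H_{i,-k}\otimes H_{j,k},\\
\label{eq:Upsilon}
\Upsilon^\pm(s)&=-\sum_{\pm k>0}\frac{\zeta^{-k}}{|k|}\sum_{i,j\in\bfI}\qC_{ij}(q^k)
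\Big(\frac{s^{2k}}{2}H_{\tau i,k}+s^k\bfd_{i,k}\Big)H_{j,k}.
\end{align}
Choose $\hc^-\in\h$ with $q^{-\alpha_i(\hc^-)}=-q^{-b_i/2}\mathbf c_i$ for all $i$, and
let $\hc^+=\tau\hc^-$. Then $q^{-\alpha_i(\hc^\pm)}=-q^{\pm b_i/2}\Gamma_i^\pm$, so the
function $\kappa^\pm(\lambda)=q^{\lambda(\hc^\pm)\mp(\lambda,\tau\lambda)/2}$ satisfies
\begin{equation}\label{eq:kappa}
\begin{gathered}
\kappa^\pm(\lambda+\mu)=\kappa^\pm(\lambda)\,\kappa^\pm(\mu)\,q^{\pm(-\tau\lambda,\mu)},
\qquad
\kappa^\mp(-\tau\lambda)=\kappa^\pm(\lambda)^{-1},\\
\kappa^\pm(\lambda-\alpha_i)=-\Gamma_i^\pm\,q^{\pm(\lambda,\alpha_{\tau i})}\,\kappa^\pm(\lambda).
\end{gathered}
\end{equation}
The abelian K- and R-matrices are the formal operators
\[
\KK^{0,\pm}_V(s)\big|_{V_\lambda}=\kappa^\pm(\lambda)\exp\Upsilon^\pm(s),
\qquad
\RR^{0,\pm}_{V_1,V_2}(s)\big|_{V_{1,\lambda}\otimes V_{2,\mu}}
=q^{\pm(\lambda,\mu)}\exp\Lambda^\pm(s).
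\]

\begin{remark}
These are the operators of \cite{ALPV}. In the notation used there,
$\qC_{ij}(q^k)=\mathsf C_{ij}(q^k)/(q^k-q^{-k})$ and $\bfd_{i,\pm k}=k\,d^\pm_{i,k}$
for $k>0$. The quadratic and linear parts of \eqref{eq:Upsilon} are
$\Upsilon^\pm_{\mathbf a}(s)$ and $\Upsilon^\pm_{\mathbf b}(s)$.
\end{remark}

\subsection{The main theorem}\label{ss:main}

\begin{theorem}
Assume \ref{C1} and \ref{C2}, and let $V,V_1,V_2\in\sW$. The series
$\KK^{0,\pm}_V(s)$ on each $V_\lambda$, and $\RR^{0,\pm}_{V_1,V_2}(s)$ on each
$V_{1,\lambda}\otimes V_{2,\mu}$, converge near $s^{\pm1}=0$ and extend to meromorphic
functions on $\bbC^\times$. Moreover, the following holds.
\begin{enumerate}[font=\upshape]\itemsep0.2cm
\item\label{K:int} The map $\KK^{0,\pm}_V(s)\colon V(s)\to V^\psi(s^{-1})$ intertwines
the actions of $\bfB$.
\item\label{K:shift} $\KK^{0,\pm}_{V(a)}(s)=\KK^{0,\pm}_V(sa)$ for all
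$a\in\bbC^\times$.
\item\label{K:cop} On each $V_{1,\lambda}\otimes V_{2,\mu}$,
\[
\KK^{0,\pm}_{V_1\otimes_{s_2/s_1}V_2}(s_1)
=\big(\KK^{0,\pm}_{V_1}(s_1)\otimes\KK^{0,\pm}_{V_2}(s_2)\big)\,
\RR^{0,\pm}_{V_1^\psi,V_2}(s_1s_2).
\]
\item\label{K:unit} $\KK^{0,\pm}_V(s)^{-1}=\KK^{0,\mp}_{V^\psi}(s^{-1})$.
\item\label{K:rat} Let $V$ be a highest weight module, and let $g_V^\pm(s)$ be the
eigenvalue of $\KK^{0,\pm}_V(s)$ on its highest weight vector $v$. Then
\[
\KK^{0,\nrm}_V(s)=g_V^\pm(s)^{-1}\KK^{0,\pm}_V(s)
\]
does not depend on the sign and is rational on each weight space. It is unitary, that
is, $\KK^{0,\nrm}_V(s)^{-1}=\KK^{0,\nrm}_{V^\psi}(s^{-1})$, where the operator on
$V^\psi$ is also normalized on $v$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~7.4 of \cite{ALPV} is the case of modules in $\sO_\zeta$, with the additional
assumption in \eqref{K:rat} that $\lambda(h_i)\in\mathbb Q$ for all weights $\lambda$
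of $V$ and all $i$.
\end{remark}

We prove meromorphicity in Section~\ref{s:mero}, properties
\eqref{K:shift}--\eqref{K:unit} in \ref{ss:formal}, property \eqref{K:int} in
\ref{ss:intertwining}, and property \eqref{K:rat} in \ref{ss:rationality}.

\section{Meromorphicity}\label{s:mero}

In this section, $\cA$ is a finite-dimensional commutative unital $\bbC$-algebra.
A sign $\pm$ is fixed, and the index $k$ runs over $\pm\bbZ_{>0}$.

\subsection{Three identities}\label{ss:three}
By a \emph{family} we mean a collection $u=(u_{i,k})$ of elements of $\cA$, indexed by
$i\in\bfI$ and $k$. Families form an additive group. Let $K(u;s)$ be the series
obtained from $\exp\Upsilon^\pm(s)$ by substituting $u_{i,k}$ for $H_{i,k}$, and set
\begin{align*}
F_i(u;z)&=\exp\Big(\sum_k\frac{z^k}{|k|}u_{i,k}\Big),\\
R(u,v;s)&=\exp\Big(-\sum_k\frac{\zeta^{-k}s^k}{|k|}\sum_{i,j}\qC_{ij}(q^k)\,u_{\tau i,k}\,v_{j,k}\Big).
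\end{align*}
For $i\in\bfI$ and $a\in\cA^\times$, define the families $\omega_i(a)$ and $\beta_i(a)$
by
\[
\omega_i(a)_{j,k}=\delta_{ji}\,a^k,\qquad \beta_i(a)_{j,k}=\qB_{ji}(q^k)\,a^k.
\]
We call the $\beta_i(a)$ the \emph{simple $\ell$-roots}.

\begin{lemma}
For all families $u,v$, all $i\in\bfI$ and all $a\in\cA^\times$,
\begin{align}
\label{eq:I}K(u+v;s)&=K(u;s)\,K(v;s)\,R(u,v;s^2),\\
\label{eq:II}R(u,-\beta_i(a);s)&=F_{\tau i}(u;\zeta^{-1}as),\\
\label{eq:III}K(-\beta_i(a);s)&=\Gamma_i(\zeta^{-1}as)/\Gamma_i^\pm
\end{align}
as formal series in $s^{\pm1}$.
\end{lemma}

\begin{pf}
By \eqref{eq:C-sym}, the sum $\sum_{i,j}\qC_{ij}(q^k)u_{\tau i,k}v_{j,k}$ is symmetric
in $u$ and $v$. This gives \eqref{eq:I}. Next,
$\sum_j\qC_{lj}(q^k)\beta_i(a)_{j,k}=\delta_{li}a^k$. This gives \eqref{eq:II} and,
with $z=\zeta^{-1}as$,
\begin{align*}
\log K(-\beta_i(a);s)
&=\sum_k\frac{\zeta^{-k}a^k}{|k|}\Big(s^k\bfd_{i,k}-\frac{s^{2k}}{2}\qB_{\tau i,i}(q^k)a^k\Big)\\
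&=\sum_k\frac{z^k}{|k|}\bfd_{i,k}-\frac12S_i^\pm(z).
\end{align*}
By \eqref{eq:d}, the last expression is $L_i^\pm(z)$.
\end{pf}

\subsection{Difference equations}\label{ss:difference}
Let $\cG$ be the multiplicative group $1+s^{\pm1}\cA[[s^{\pm1}]]$. It is a module over
$\bbZ[\sfp,\sfp^{-1}]$, where $\sfp\cdot f(s)=f(qs)$. For instance,
$\sD(\sfp)\cdot f(s)=\prod_rf(q^rs)^{c_r}$.

Let $\cM\subset\cG$ consist of the series which converge near $s^{\pm1}=0$ and extend
meromorphically to $\bbC^\times$. By Cramer's rule in the regular representation of
$\cA$, a meromorphic $\cA$-valued function on a domain has a meromorphic inverse if it
is invertible at one point. Hence $\cM$ is a submodule of $\cG$.

\begin{lemma}
The action of $\sD(\sfp)$ on $\cG/\cM$ is injective.
\end{lemma}

\begin{pf}
Inverting $s$ and $q$ if necessary, we may assume that the sign is $+$. Let $f\in\cG$
be such that $g=\sD(\sfp)\cdot f\in\cM$. If $\log f=\sum_kf_ks^k$, then
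$\log g=\sum_k\sD(q^k)f_ks^k$. Since $|q|\neq1$, one of the two extreme terms of
$\sD(q^k)$ dominates as $k\to\infty$, so $|\sD(q^k)|\geqslant\varepsilon^k$ for some
$\varepsilon>0$ and all large $k$. Therefore $f$ converges near $0$.

Suppose that $|q|>1$. Since $c_M=\pm1$, the identity
\[
f(s)^{c_M}=g(q^{-M}s)\prod_{r<M}f(q^{r-M}s)^{-c_r}
\]
continues $f$ meromorphically from any disc $|s|<\rho$ to the disc $|s|<|q|\rho$.
Thus $f\in\cM$. If $|q|<1$, solve for the factor with $r=m$ instead.
\end{pf}

\subsection{The $\ell$-weight lattice}\label{ss:lattice}
Let $\cP(\cA)$ be the group of families generated by the $\omega_i(a)$, for $i\in\bfI$
and $a\in\cA^\times$. A family $u$ lies in $\cP(\cA)$ if and only if each $F_i(u;z)$ is
a product of factors $1-(az)^{\pm1}$, with $a\in\cA^\times$, and of their inverses.
We make $\cP(\cA)$ a $\bbZ[\sfp,\sfp^{-1}]$-module by $(\sfp u)_{i,k}=q^ku_{i,k}$, so
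that $\sfp\,\omega_i(a)=\omega_i(qa)$. From the definitions,
\begin{equation}\label{eq:equiv}
K(\sfp u;s)=K(u;qs),\qquad R(u,\sfp v;s)=R(u,v;qs).
\end{equation}

\begin{proposition}
For all $u,v\in\cP(\cA)$, the series $R(u,v;s)$ and $K(u;s)$ belong to $\cM$.
\end{proposition}

\begin{pf}
We have $\beta_i(a)=\sum_j\qB_{ji}(\sfp)\,\omega_j(a)$. Multiplying by the adjugate of
$\qB(\sfp)$ shows that $\sD(\sfp)\cP(\cA)$ lies in the submodule generated by the
simple $\ell$-roots. By Lemma~\ref{ss:difference}, it follows that
\begin{itemize}
\item[$(\star)$] a morphism of modules $\cP(\cA)\to\cG/\cM$ which is trivial on the
simple $\ell$-roots is trivial.
\end{itemize}

Fix $u\in\cP(\cA)$. The map $v\mapsto R(u,v;s)$ is a morphism of modules by
\eqref{eq:equiv}, and it sends the simple $\ell$-roots into $\cM$ by \eqref{eq:II}.
By $(\star)$, $R(u,v;s)\in\cM$ for all $v\in\cP(\cA)$.

Hence $R(u,v;s^2)\in\cM$ as well, and \eqref{eq:I} shows that $u\mapsto K(u;s)$ induces
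a group homomorphism $\cP(\cA)\to\cG/\cM$. It is a morphism of modules by
\eqref{eq:equiv}, and it is trivial on the simple $\ell$-roots by \eqref{eq:III}.
A second application of $(\star)$ concludes the proof.
\end{pf}

\subsection{Application to weight modules}\label{ss:splitting}
Call a family $u$ \emph{rational} if each $F_i(u;z)$ is the expansion of an
$\cA$-valued rational function which is regular and invertible at $0$ and $\infty$.

\begin{lemma}
If $u$ and $v$ are rational, then $R(u,v;s)$ and $K(u;s)$ belong to $\cM$.
\end{lemma}

\begin{pf}
Put $t=z^{\pm1}$. Each $F_i(u;z)$ and $F_i(v;z)$ has the form $P(t)/Q(t)$, where
$Q\in\bbC[t]$ and $P\in\cA[t]$ have constant term $1$ and invertible leading
coefficient. If $\deg P>0$, then $\cA[t]/(P)$ is a finite-dimensional commutative
algebra containing $\cA$, over which $P$ has a monic linear factor. Iterating, we find
a finite-dimensional commutative algebra $\cA'\supseteq\cA$ over which all these
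polynomials split. Their roots are units, because their constant terms are $1$.
Thus $u,v\in\cP(\cA')$.

By Proposition~\ref{ss:lattice}, the two series extend to meromorphic $\cA'$-valued
functions. Their coefficients lie in $\cA$, hence so do their values.
\end{pf}

Let $V\in\sW$, and let $H$ be the family $(H_{i,k})$ in $\cA_\lambda$. It is rational
by \ref{ss:rep}, since
\begin{equation}\label{eq:F-Phi}
F_i(H;z)=q^{\mp(\lambda,\alpha_i)}\,\Phi_i(z).
\end{equation}
As $\exp\Upsilon^\pm(s)$ acts on $V_\lambda$ by $K(H;s)$, the lemma shows that
$\KK^{0,\pm}_V(s)$ is meromorphic. Similarly, $\psi(H_{i,-k})=\zeta^{-k}H_{\tau i,k}$
gives
\begin{equation}\label{eq:R-R}
(\psi\otimes\operatorname{id})\exp\Lambda^\pm(s)=R(H\otimes1,1\otimes H;s).
\end{equation}
The lemma, applied to the image of $\bfU^0\otimes\bfU^0$ in
$\End(V_{1,\lambda}\otimes V_{2,\mu})$, shows that $\RR^{0,\pm}_{V_1^\psi,V_2}(s)$ is
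meromorphic. Every module in $\sW$ has the form $V_1^\psi$, so the first assertion of
Theorem~\ref{ss:main} is proved.

\section{The intertwining equation and rationality}\label{s:alg}

We now prove properties \eqref{K:int}--\eqref{K:rat} of Theorem~\ref{ss:main}.
By Section~\ref{s:mero}, each identity of formal series obtained below is also an
identity of meromorphic functions.

\subsection{Shift, coproduct and unitarity}\label{ss:formal}
Property \eqref{K:shift} holds because \eqref{eq:Upsilon} depends on $s$ and $H_{i,k}$
only through $s^kH_{i,k}$.

For \eqref{K:cop}, fix $a=s_2/s_1$. By \eqref{eq:Delta}, the family $H$ acts on
$V_1\otimes_aV_2$ as $u+v$, where $u_{i,k}=H_{i,k}\otimes1$ and
$v_{i,k}=a^k\,1\otimes H_{i,k}$. By \eqref{eq:I},
\[
K(u+v;s_1)=\big(K(H;s_1)\otimes K(H;s_2)\big)\,R(H\otimes1,1\otimes H;s_1s_2).
\]
It remains to use \eqref{eq:R-R} and the first identity in \eqref{eq:kappa}.

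For \eqref{K:unit}, observe that
\[
S_i^+(z)=\log\frac{1-q^{-b_i}\zeta z^2}{1-q^{b_i}\zeta z^2}=-S^-_{\tau i}(\zeta^{-1}z^{-1}).
\]
By \eqref{eq:Gamma-sym}, $L^-_{\tau i}(\zeta^{-1}z^{-1})=L_i^+(z)+S_i^+(z)$. Hence
$L^-_{\tau i}+\frac12S^-_{\tau i}$, evaluated at $\zeta^{-1}z^{-1}$, equals
$L_i^+(z)+\frac12S_i^+(z)$. This says that $\bfd_{i,-k}=\zeta^{-k}\bfd_{\tau i,k}$ for
$k>0$, and therefore for all $k\neq0$. Using \eqref{eq:C-sym}, we get
\[
\psi\big(\Upsilon^\mp(s^{-1})\big)
=\sum_{\pm k>0}\frac{\zeta^{-k}}{|k|}\sum_{i,j}\qC_{ij}(q^k)
\Big(\frac{s^{2k}}2H_{i,k}+s^k\bfd_{\tau i,k}\Big)H_{\tau j,k}
=-\Upsilon^\pm(s).
\]
Together with the second identity in \eqref{eq:kappa}, this proves \eqref{K:unit}.

\subsection{Conjugation of the lowering operators}\label{ss:lowering}
Fix $V\in\sW$, a weight $\lambda$ and a node $i$. Let $E$ and $T$ be the space and the
shift operator attached in \ref{ss:shift} to the operators $x^-_{i,r}$ on $V_\lambda$.
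Set
\begin{equation}\label{eq:Z}
Z_{i,r}(s)\big|_{V_\lambda}
=-\Gamma_i(\zeta^{-1}sT)\,\Phi_{\tau i}(\zeta^{-1}s^2T)\ast x^-_{i,r}.
\end{equation}
This is a rational function of $s$. Since $T$ is invertible, its expansions at $0$ and
$\infty$ are obtained by substitution in those of $\Gamma_i$ and $\Phi_{\tau i}$.

\begin{proposition}
For both signs,
$\KK^{0,\pm}_V(s)\,x^-_{i,r}\,\KK^{0,\pm}_V(s)^{-1}=Z_{i,r}(s)$.
\end{proposition}

\begin{pf}
Right multiplication by the $H_{j,k}$ on $E$ is the family $H$ in $\cA_E$. By
\eqref{eq:rel}, left multiplication by $H_{j,k}$ preserves $E$ and equals
$H_{j,k}-\qB_{ji}(q^k)T^k\in\cA_E$. So left multiplication is the family
$H-\beta_i(T)$. By Lemma~\ref{ss:three} and \eqref{eq:F-Phi}, conjugation by
$\exp\Upsilon^\pm(s)$ acts on $E$ as
\[
\frac{K(H-\beta_i(T);s)}{K(H;s)}
=\frac{\Gamma_i(\zeta^{-1}sT)}{\Gamma_i^\pm}\cdot
\frac{\Phi_{\tau i}(\zeta^{-1}s^2T)}{q^{\pm(\lambda,\alpha_{\tau i})}}.
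\]
The constant terms contribute $\kappa^\pm(\lambda-\alpha_i)/\kappa^\pm(\lambda)$, which
is $-\Gamma_i^\pm q^{\pm(\lambda,\alpha_{\tau i})}$ by \eqref{eq:kappa}.
\end{pf}

\subsection{The intertwining equation}\label{ss:intertwining}
We prove \eqref{K:int}. Write $W=V(s)$, $W'=V^\psi(s^{-1})=W^\psi$ and
$\KK=\KK^{0,\pm}_V(s)$. Both modules have $V$ as their underlying space, and the
symbols $\Phi_i$, $x^-_{i,r}$, $T$ below refer to the module $V$. We work on a fixed
$V_\lambda$, and may assume that $s$ is generic.

\subsubsection{Cartan generators}
The elements $q^h$ with $\tau h=-h$ and the coefficients of $\eta_i(z)$ are fixed by
$\psi$, so they act in the same way on $W$ and $W'$. They lie in $\bfU^0$, so they
commute with $\KK$.

\subsubsection{The component $y^0$}
The Cartan factor in the integrals \eqref{eq:y} is $\Phi_i(s\zeta^{-1}w^{-1})$ for $W$,
and $\Phi_{\tau i}(sw)$ for $W'$. If $\Sigma_i\neq0$, then $\tau i=i$, and the poles of
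$\Sigma_i$ are simple and satisfy $w=\zeta^{-1}w^{-1}$. The two integrands defining
$y^0_{i,r}$ thus have the same residues at these poles. So $y^0_{i,r}$ acts on $W$ and
$W'$ by the same element of $\cA_\lambda$, which commutes with $\KK$.

\subsubsection{The components $y^\pm$}
The generator $x^+_{\tau i,r}$ acts on $W'$ by $-\zeta^rs^{-r}x^-_{i,-r}$. Hence the
space attached in \ref{ss:shift} to these operators is $E$, and their shift operator is
$\zeta s^{-1}T^{-1}$. Lemma~\ref{ss:shift}, applied to $W'$ with
$F(w)=\Gamma_i(w)\Phi_{\tau i}(sw)$, gives
\[
y^+_{i,r}\big|_{W'}
=F(\zeta^{-1}sT)\ast\big({-\zeta^rs^{-r}x^-_{i,-r}}\big)
=\zeta^rs^{-r}Z_{i,-r}(s).
\]
Since $y^-_{i,r}|_W=\zeta^rs^{-r}x^-_{i,-r}$, Proposition~\ref{ss:lowering} yields
\[
\KK\circ y^-_{i,r}\big|_W=y^+_{i,r}\big|_{W'}\circ\KK .
\]
This holds on every weight space of every $V\in\sW$, and for both signs. Replace
$(V,s,\pm)$ by $(V^\psi,s^{-1},\mp)$. This exchanges $W$ and $W'$ and, by
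\eqref{K:unit}, inverts $\KK$. We obtain
\[
\KK\circ y^+_{i,r}\big|_W=y^-_{i,r}\big|_{W'}\circ\KK .
\]
Adding the three components gives $\KK\circ y_{i,r}|_W=y_{i,r}|_{W'}\circ\KK$, and
\eqref{K:int} follows.

\subsection{Rationality}\label{ss:rationality}
We prove \eqref{K:rat}. The vector $v$ generates $V$, is annihilated by all
$x^+_{i,r}$, and is an eigenvector of $\bfU^0$. By the relations in \ref{ss:U}, $V$ is
spanned by the vectors $x^-_{i_1,r_1}\cdots x^-_{i_n,r_n}v$. Applying
Proposition~\ref{ss:lowering} $n$ times, we find
\[
g_V^\pm(s)^{-1}\,\KK^{0,\pm}_V(s)\;x^-_{i_1,r_1}\cdots x^-_{i_n,r_n}v
=Z_{i_1,r_1}(s)\cdots Z_{i_n,r_n}(s)\,v .
\]
The right-hand side is rational in $s$ and does not depend on the sign.

By \eqref{K:unit}, the eigenvalue of $\KK^{0,\mp}_{V^\psi}(s^{-1})$ on $v$ is
$g_V^\pm(s)^{-1}$. Dividing \eqref{K:unit} by this eigenvalue gives the unitarity of
the normalized operator. The proof of Theorem~\ref{ss:main} is complete.
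\hfill$\square$

\begin{remark}
The assumptions $|q|\neq1$ and \ref{C2} were needed only for
Lemma~\ref{ss:difference}. Under \ref{C1} alone, which already excludes roots of unity,
the identities of this section remain true for formal series. Thus \ref{C1} suffices
for $\KK^{0,\nrm}_V(s)$ to be a rational unitary $\bfB$-intertwiner, for every highest
weight module $V\in\sW$.
\end{remark}

\end{document}
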